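\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\St}{{\mathcal P}}
\newcommand{\rH}{\widetilde H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Map}{\operatorname{Map}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Integral Hopf invariants and their denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55Q25; 55P35, 55P45, 55T15.}
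\keywords{Hopf invariants, Hurewicz homomorphism, H-spaces, Brown--Gitler modules}
\maketitle

Sinha and Walter \cite{SW} proved that Hopf invariants identify the Harrison homology of a simply connected space $X$ of finite type with $\Hom(\pi_*X,\Q)$. Their invariants are defined over the integers on the bar complex, where they give a map
$$\eta : H^{n-1}_B(X)\longrightarrow \Hom(\pi_nX,\Z).$$
They asked for its cokernel, and called this the generalized Hopf invariant one question.

We prove an integral form of their theorem. A single integer $N(n)$ annihilates this cokernel for all $X$, and the least such integer is
$$\left\lfloor \tfrac{n-1}{2}\right\rfloor !$$
up to primes which divide $n(n-1)(n-2)$. Away from those primes, no space needs a larger denominator than the one which Bott found for the unitary group. At the remaining primes we prove upper and lower bounds, but we do not find the exact value. The same integer is the best exponent for the kernel of the Hurewicz map in degree $n-2$, over all connected H-spaces. So it also measures how much torsion can escape Hopf invariants with finite coefficients.

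The argument has two parts. We first translate the question into one about Hurewicz kernels. This gives the lower bound, and a truncated logarithm gives a rough upper bound at every prime. We then fix an odd prime and build finite complexes $Z_n$ which, in most degrees, carry the integral homology classes of all suspensions. Each $Z_n$ receives a map from $S^n$ whose degree is the $p$-part of a factorial, and this gives the sharp upper bound.

The complexes $Z_n$ are integral analogues of spaces of Goerss, Lannes and Morel \cite{GLM}. Bounds for Hurewicz maps have been studied by Arlettaz and Pointet-Tischler \cite{AP} in a range of degrees, and by Mathew \cite{Ma} for infinite loop spaces. The last section compares these works with ours.

\section{Denominators and the Hurewicz map}

Spaces are pointed and have the homotopy type of CW complexes. We write $h$ for the integral Hurewicz map, $\nu_p$ for the $p$-adic valuation, and $M^l(d)=S^{l-1}\cup_d e^l$ for a Moore space. By \cite[Proposition 1.5]{SW}, the map $\eta$ evaluates a class in $H^{n-1}_B(X)\cong H^{n-1}(\Omega X;\Z)$ on the image of $h:\pi_{n-1}\Omega X\to H_{n-1}(\Omega X;\Z)$.

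\begin{definition}
Let $n\geq 4$. A prime $p$ is \emph{exceptional} for $n$ if $p=2$, or if $n\equiv 0$, $1$ or $2$ modulo $2p$.
\end{definition}

The exceptional primes for $2k+1$ are those which divide $2k$. The exceptional primes for $2k$ are those which divide $k(k-1)$.

\begin{theorem}\label{T:main}
For each $n\geq 4$ there is a least positive integer $N(n)$ which annihilates the cokernel of $\eta: H_B^{n-1}(X)\to\Hom(\pi_nX,\Z)$ for all simply connected $X$ of finite type. It is divisible by $\lfloor (n-1)/2\rfloor!$. If $p$ is not exceptional for $n$, then
$$\nu_p\bigl(N(n)\bigr)=\nu_p\bigl(\lfloor (n-1)/2\rfloor!\bigr).$$
If $p$ is exceptional, then the $p$-part of $N(n)$ is at most $2^{n-3}$.
\end{theorem}

The proof is completed in Section~\ref{S:rep}. We use the following reduction several times.

\begin{lemma}\label{L:finite}
Let $G$ be a connected H-space and let $\alpha\in\pi_iG$ have $h(\alpha)=0$. There are a finite connected complex $Y_0$, a class $\alpha_0\in\pi_iY_0$ with $h(\alpha_0)=0$, and a map $\Omega\Sigma Y_0\to G$ which takes the adjoint of $\Sigma\alpha_0$ to $\alpha$.
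\end{lemma}

\begin{proof}
Take a finite connected subcomplex which carries $\alpha$ and a chain bounding $h(\alpha)$. Since $G$ is an H-space, the inclusion extends over the James construction.
\end{proof}

\begin{proposition}\label{P:equiv}
For $n\geq4$ and a positive integer $N$, the following are equivalent.
\begin{enumerate}
\item $N$ annihilates the cokernel of $\eta$ in degree $n$ for all simply connected $X$ of finite type.
\item $N$ annihilates the kernel of $h:\pi_{n-2}G\to H_{n-2}(G;\Z)$ for all connected H-spaces $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m=n-1$. Assume (2), and let $G$ be a connected H-space of finite type, such as $\Omega X$. The cokernel of $H^m(G;\Z)\to\Hom(\pi_mG,\Z)$ has as its character group the kernel of
$$h\otimes 1:\pi_mG\otimes\Q/\Z\longrightarrow H_m(G;\Z)\otimes\Q/\Z .$$
The space $G$ is the product of a torus and an H-space with finite fundamental group, so we may assume that $\pi_1G$ is finite. Then the fiber $G'$ of the rationalization $G\to G_\Q$ is a connected H-space. The map $G'\to G$ is an isomorphism on homology with $\Q/\Z$ coefficients, because its fiber is connected and rational. The boundary map embeds $\pi_mG\otimes\Q/\Z$ in $\pi_{m-1}G'$.

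Suppose that $h(\alpha)\otimes\frac1d=0$. The composite of the pinch map $M^m(d)\to S^m$ with $\alpha$ lifts to $G'$. Up to sign, the restriction $\alpha'$ of the lift to $S^{m-1}$ is the image of $\alpha\otimes\frac1d$. The generator of $H_m(M^m(d);\Q/\Z)$ goes to zero in the homology of $G$, hence in that of $G'$. Applying the Bockstein gives $h(\alpha')=0$. Thus $N\alpha'=0$, which proves (1).

Now suppose that (2) fails. By Lemma~\ref{L:finite} we have $\alpha_0\in\pi_{n-2}Y_0$ with $h(\alpha_0)=0$ and $N\Sigma\alpha_0\neq0$. The homotopy groups of $\Sigma Y_0$ inject into those of its profinite completion \cite{Su}. So $\Sigma Y_0$ maps to a simply connected space $X'$ with finite homotopy groups, in such a way that the order $D$ of the image $\alpha'$ of $\Sigma\alpha_0$ does not divide $N$. Let $X=X'\cup_{\alpha'}e^n$, which is rationally $S^n$. The composite
$$H_{n-1}(\Omega X;\Z)\longrightarrow H_n(X;\Z)\longrightarrow H_n(X,X';\Z)=\Z$$
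is a rational isomorphism. It is onto, since the adjoint of $\alpha'$ has zero Hurewicz image. The image of $\pi_nX$ in $\Z$ is $D\Z$. So the cokernel of $\eta$ is $\Z/D$, and (1) fails.
\end{proof}

\subsection{Examples}

\begin{example}\label{E:bott}
By Bott \cite{Bott}, the Chern class $c_k$ has value $\pm(k-1)!$ on a generator of $\pi_{2k}BU$. Products vanish on spheres. Hence the cokernel of $\eta$ is $\Z/(k-1)!$ for $X=BU$ and $n=2k$, and also for $X=SU$ and $n=2k+1$.

In odd degrees one can do better. We have $\pi_{2k-1}\Omega SU(k)=\Z/k!$, while $\Omega SU(k)$ has no homology in odd degrees \cite{Bott}. So by Proposition~\ref{P:equiv}, any integer which works in degree $2k+1$ is divisible by $k!$. These examples give the lower bound in Theorem~\ref{T:main}.
\end{example}

\begin{example}\label{E:lens}
Some primes must be excepted. Let $y$ generate $H^2(B\Z/p;\Z)$. The class $y^p$ is primitive of order $p$, so the fiber $G$ of $y^p:B\Z/p\to K(\Z,2p)$ is an H-space, and $H^{2p-1}(G;\Z)\to\Hom(\pi_{2p-1}G,\Z)$ has cokernel $\Z/p$. The proof of Proposition~\ref{P:equiv} then shows that $p$ divides $N(2p)$, although it does not divide $(p-1)!$.
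\end{example}

\subsection{A bound at every prime}

The next argument is a variant of Lazard's correspondence between nilpotent groups and Lie rings \cite{La}. We need Curtis's theorem \cite{Cu}: if $F$ is a connected free simplicial group, then the term $\gamma_sF$ of its lower central series is $\lceil\log_2s\rceil$-connected.

\begin{proposition}\label{P:rough}
Let $G$ be a connected H-space and let $\alpha\in\pi_iG$ have $h(\alpha)=0$. Then $\alpha$ has finite order, and for every prime $p$ the $p$-part of this order is at most $2^{i-1}$.
\end{proposition}

\begin{proof}
Let $p^e$ be the largest power of $p$ which is at most $2^{i-1}$, and let $s=p^{e+1}$. For a free group $F$, let $\Lambda=\Z_{(p)}[F]/I^s$, where $I$ is the augmentation ideal. Let $\mathfrak g\subset\Lambda\otimes\Q$ be the Malcev Lie algebra, which is spanned by the elements $\log g$ for $g\in F$. Put
$$\bar F=\exp(\mathfrak g)\cap\Lambda,\qquad \mathfrak a=pI+I^{p^e}\subset \Lambda,\qquad A=\mathfrak g\cap\mathfrak a .$$
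The free Lie ring is a direct summand of the tensor ring. So the graded pieces of $\bar F$ for the $I$-adic filtration are the groups $(\gamma_lF/\gamma_{l+1}F)\otimes\Z_{(p)}$ with $l<s$.

For $l<s$ the number $p^e/l$ is $p$-integral, and for $l<p^e$ it is divisible by $p$. Hence $p^e\log g\in A$ for $g\in F$. Since $(I^{p^e})^p=0$, we have $\mathfrak a^t\subset p^{t-p+1}\Lambda$ for $t\geq p$. In this range $\nu_p(t!)\leq (t-1)/(p-1)\leq t-p+1$. Hence $\exp(A)\subset\bar F$. Thus the map $g\mapsto g^{p^e}$ from $F$ to $\bar F$ factors naturally, as a map of pointed sets, through the abelian group $A$.

By Lemma~\ref{L:finite} we may take $G$ to be a connected free simplicial group $F$. Apply these constructions in each degree. The Hurewicz map of the simplicial abelian group $A$ is injective, so $\alpha$ goes to zero in $\pi_iA$. Therefore $p^e\alpha$ goes to zero in $\pi_i\bar F=\pi_i(F/\gamma_sF)\otimes\Z_{(p)}$. As $s>2^{i-1}$, Curtis's theorem shows that $\pi_iF\to\pi_i(F/\gamma_sF)$ is injective.
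\end{proof}

With Proposition~\ref{P:equiv}, this proves that $N(n)$ exists and that each of its prime power factors is at most $2^{n-3}$.

\section{Complexes which carry integral homology classes}

From now on $p$ is odd and $\nu=\nu_p$. Homology and cohomology have $\F_p$ coefficients unless we say otherwise. We write $\St^a$ for the reduced powers, $\beta$ for the Bockstein, $\sigma$ for the cohomology suspension, $Q$ for indecomposables and $P$ for primitives.

\subsection{Brown--Gitler modules}

\begin{definition}
Let $\V$ be the category of positively graded modules over the Steenrod algebra in which $\St^ax=0$ whenever $2a\geq|x|$. For $n\geq1$ define $I(n)\subset J(n)$ in $\V$ by
$$\Hom_\V(M,J(n))=(M^n)^*,\qquad \Hom_\V(M,I(n))=(M^n/\beta M^{n-1})^* .$$
\end{definition}

The category $\V$ contains $QH^*G$ for every connected space $G$. The modules $I(n)$ and $J(n)$ are one-dimensional in degree $n$ and zero in higher degrees, and a map into either one is determined by its effect in degree $n$. The following sequences are variants of Mahowald's; compare \cite{Mi}.

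\begin{lemma}\label{L:modules}
Let $n\geq2$.
\begin{enumerate}
\item There is an exact sequence $0\to I(n)\to J(n)\to I(n-1)\to0$, whose second map classifies $x\mapsto\beta x$.
\item If $n=2pj+1+\epsilon$ with $\epsilon\in\{0,1\}$, there is an exact sequence
$$0\to\Sigma J(n-1)\to J(n)\to J(2j+1)\to0,$$
whose second map classifies $x\mapsto\beta^\epsilon\St^jx$. For all other $n$ we have $\Sigma J(n-1)\cong J(n)$.
\item If $n=2pj+1$, the map $\Sigma I(n-1)\to I(n)$ is injective with cokernel $J(2j+1)$. For all other $n$ it is an isomorphism.
\item $J(n)$ is $\beta$-acyclic, and $I(n)$ is zero in degrees $n-1$, $n-2$ and $n-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The free object of $\V$ on a class $\iota$ of degree $a$ is $F(a)=QH^*K(\Z/p,a)$. It has a basis consisting of $\iota$, $\beta\iota$ and the classes $\beta^\epsilon\St^ix$, where $x$ is a basis element and $0<2i<|x|$. In degree $a$, the module $J(n)$ is dual to $F(a)^n$ and $I(n)$ is dual to $(F(a)/\beta F(a))^n$.

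The module $F(a)$ is $\beta$-acyclic, which gives (1). The surjection $F(a)\to\Sigma F(a-1)$ kills the basis elements $\beta^\epsilon\St^jx$ with $|x|=2j+1$, and takes the others to a basis. This gives (2). Keeping only the basis elements which do not begin with $\beta$ gives (3) and the second claim of (4). The first claim of (4) is clear for $n=2$ and follows by induction from (2).
\end{proof}

\subsection{Obstruction theory}

Let $G$ be a connected loop space of finite type, and let $R^\bullet G$ be its cosimplicial $\F_p$-resolution \cite{BK}. For $M\in\V$ put
$$\Ext^s(G;M)=\pi^s\Hom_\V(QH^*R^\bullet G,M).$$
The modules $QH^*R^\bullet G$ are free in $\V$, so there are long exact sequences in $M$. We often omit $G$ from the notation.

The group $\Ext^s(J(n))$ is dual to the degree $n$ part of the derived indecomposables $L_sQ$ of the algebra $H^*G$. By Borel's theorem, $H^*G$ is a tensor product of exterior algebras, polynomial algebras, and truncated algebras $\F_p[a]/a^{p^t}$ with $a$ of even degree. Consequently \cite{Bo70} $L_sQ=0$ for $s\geq2$, and $L_1Q$ has a basis given by the truncation relations. In particular $L_1Q$ lies in degrees divisible by $2p$. Any even class $a$ with $a^p=0$ defines an element $[a^p]\in L_1Q$. This element is nonzero if $a$ is nonzero and primitive. Indeed $H^*G$ is then free over the Hopf subalgebra $\F_p[a]/a^p$, and the quotient Hopf algebra has $L_2Q=0$.

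\begin{lemma}\label{L:vanish}
If $s>b\geq0$ then $\Ext^s(\Sigma^bJ(n))=0$, unless $s=1$, $b=0$ and $2p$ divides $n$.
\end{lemma}

\begin{proof}
We have just seen the case $b=0$. For $b\geq1$, Lemma~\ref{L:modules}(2) embeds $\Sigma^bJ(n)$ in $\Sigma^{b-1}J(n+1)$, with cokernel zero or of the form $\Sigma^{b-1}J(2j+1)$. By induction $\Ext^{s-1}$ of the cokernel vanishes, as $2j+1$ is odd. Also $\Ext^s(\Sigma^{b-1}J(n+1))$ vanishes, as $s\geq2$.
\end{proof}

We recall the obstruction theory of \cite{BK} and \cite{Bo89}. Let $Z$ be a finite connected complex with trivial cup products, and let $M=\rH^*Z$. At every base point, the cosimplicial space $\Map_*(Z,R^\bullet G)$ has $\pi_t=\Hom_\V(QH^*R^\bullet G,\Sigma^tM)$. Let $D_s$ be the image of $\pi_0\Tot_{s+1}$ in $\pi_0\Tot_s$, and put
$$A^s=\Ext^s(\Sigma^sM),\qquad O^s=\Ext^s(\Sigma^{s-1}M).$$
Then $D_0=A^0$, and for $s\geq1$ there are exact sequences
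\begin{equation}\label{E:obs}
A^s\longrightarrow D_s\longrightarrow D_{s-1}\overset{o}{\longrightarrow}O^{s+1}.
\end{equation}
These are natural for all maps of spaces, in both $Z$ and $G$. The multiplication of $G$ induces one on $R^\bullet G$. By naturality of the obstruction theory for this multiplication, \eqref{E:obs} is a sequence of groups and homomorphisms. All homotopy groups of the spaces $\Tot_s$ are finite, so $[Z,G^\wedge_p]=\varprojlim D_s$.

The map $A^1\to D_1$ is injective. If $z:Z\to G$ is zero on reduced cohomology, its class in $A^1$ is that of the extension
$$0\to\Sigma M\to H^*(G\cup_zCZ)\to H^*G\to0 .$$
Suppose in particular that $\Sigma M=J(2pj)$, and that $a\in H^{2j}G$ has $a^p=0$. Then the value of the class of $z$ on $[a^p]$ is $\tilde a^p\in(\Sigma M)^{2pj}=\F_p$, where $\tilde a$ is any extension of $a$ to the cone.

By Lemma~\ref{L:vanish}, the groups $O^s$ with $s\geq2$ vanish when $M\cong J(n)$. This gives the following.

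\begin{corollary}\label{C:realize}
If $\rH^*Z\cong J(n)$, then every element of $A^0$ or $A^1$ is realized by a map $Z\to G^\wedge_p$.
\end{corollary}

For $I(m)$ the obstruction groups do not vanish, but they can be computed. Let $H_l(PH_*G)$ denote homology with respect to $\beta$.

\begin{lemma}\label{L:towers}
Let $M=I(m)$ with $m\not\equiv0,\pm1 \pmod{2p}$. Then $A^0$ is the group of $\beta$-cycles in $PH_mG$. There are natural maps $H_m(PH_*G)\to A^s$ for $s\geq1$, which are isomorphisms if $L_1Q=0$. There are natural isomorphisms $H_{m-1}(PH_*G)\cong O^s$ for $s\geq2$.
\end{lemma}

\begin{proof}
The group $\Ext^0(I(l))$ consists of the $\beta$-cycles in $PH_lG$, by definition. Neither $m+1$ nor $m+2$ is $1$ modulo $2p$. So by Lemma~\ref{L:modules}(3), the cokernel of $\Sigma^tI(m)\to I(m+t)$ is filtered by modules $\Sigma^bJ(2j+1)$ with $b\leq t-3$. Lemma~\ref{L:vanish} now gives
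$$A^s\cong\Ext^s(I(m+s)),\qquad O^s\cong\Ext^s(I(m-1+s)).$$
Consider the connecting maps for Lemma~\ref{L:modules}(1),
$$\Ext^0(I(l))\to\Ext^1(I(l+1))\to\Ext^2(I(l+2))\to\cdots.$$
The first has kernel $\beta PH_{l+1}G$, and is onto if $L_1Q$ vanishes in degree $l+1$. The second is an isomorphism if $L_1Q$ vanishes in degree $l+2$. The others are always isomorphisms. Take $l=m$ and $l=m-1$.
\end{proof}

\subsection{Primitives in tensor algebras}

Let $V$ be a positively graded chain complex of finite type over $\F_p$, and let $L(V)\subset T(V)$ be the free graded Lie algebra. When $V$ is primitive, $PT(V)$ is spanned by $L(V)$ and the iterated $p$th powers of its even elements. So it agrees with $L(V)$ in degrees not divisible by $2p$. We use the following result of Cohen, Moore and Neisendorfer \cite[\S4]{CMN}.

\begin{proposition}\label{P:cmn}
If $V$ is acyclic, then the homology of $L(V)$ lies in degrees congruent to $-1$ or $-2$ modulo $2p$. In odd degrees it is spanned by cycles of the form $\mathrm{ad}(x)^{p^t-1}(dx)=d(x^{p^t})$, with $x\in L(V)$ of even degree and $t\geq 1$.
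\end{proposition}

\begin{lemma}\label{L:prim}
Let $\F_p\oplus V$ be a cocommutative differential coalgebra, and give $E=T(V)$ the induced structure of a differential Hopf algebra. Let $m\not\equiv0,\pm1\pmod{2p}$.
\begin{enumerate}
\item Every element of $V_m$ is the length one part of a primitive of $E$.
\item Every primitive boundary of degree $m-1$ is the boundary of a primitive.
\item Every primitive of $H_m(E)$ is represented by a primitive cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential preserves word length and the coproduct does not lower it. In the associated graded Hopf algebra, $V$ is primitive. So in a degree $t$ not divisible by $2p$, the shortest term of a primitive lies in $L(V)$.

Conversely, apply Borel's theorem to the dual of $E$. Its Poincar\'e series has a unique expression as a product of factors $(1+x^t)^{a_t}$ for $t$ odd and $(1-x^t)^{-a_t}$ for $t$ even. If $2p\nmid t$ there are no relations in degree $t$, so $a_t=\dim PE_t$. The associated graded Hopf algebra has the same Poincar\'e series. Hence for such $t$, every element of $L(V)_t$ of fixed length is the shortest term of a primitive. This applies to $t=m$ and $t=m-1$, and it gives (1).

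Write $V=V_0\oplus V_1$ with $dV_0=0$ and $V_1$ acyclic, so that $H(E)=T(V_0)$. The kernel of $L(V)\to L(V_0)$ is the free Lie algebra on the acyclic complex $T(V_0)\otimes V_1$. By Proposition~\ref{P:cmn} it has no homology in degree $m-1$. So an element of $L(V)_{m-1}$ which bounds in $E$ also bounds in $L(V)$.

Let $b$ be a primitive boundary of degree $m-1$ whose shortest term has length $l$. That term is $d\ell$ for some $\ell\in L(V)_m$ of length $l$. Extend $\ell$ to a primitive, subtract its boundary from $b$, and repeat. This proves (2), using a primitive all of whose terms have length at least $l$.

Finally, the shortest term of a primitive of $H_m(E)$ is some $\ell\in L(V_0)$, say of length $l$. Extend $\ell$ to a primitive $\tilde\ell$ of $E$. The terms of $d\tilde\ell$ have length greater than $l$, so $d\tilde\ell=d\ell'$ for a primitive $\ell'$ with the same property. Subtract the class of $\tilde\ell-\ell'$ and repeat. This proves (3).
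\end{proof}

\subsection{Construction of the complexes}

Spaces with cohomology $J(2j+1)$ were first constructed in \cite{GLM}. We build them again because we need their cofiber sequences.

\begin{proposition}\label{P:spaces}
There are finite complexes $T_j$ for $j\geq1$, and $Z_n$ for $n=1$ or $n\not\equiv1\pmod{2p}$, with the following properties.
\begin{enumerate}
\item $T_j$ is simply connected of dimension $2j+1$, and its reduced integral homology is a finite $p$-group. We have $\rH^*T_j\cong J(2j+1)$, and $\sigma$ is injective on $\rH^*T_j$. In particular cup products in $T_j$ are trivial.
\item The identity map of $\Sigma^2T_j$ is annihilated by $p^{1+\nu(j)}$.
\item $Z_n=S^n$ for $n\leq2p$. For $j\geq 1$, the space $Z_{2pj+2}$ is the cone on a map $f_j:\Sigma Z_{2pj}\to\Sigma T_j$. In all other cases $Z_n=\Sigma Z_{n-1}$.
\item $\rH^*Z_n\cong I(n)$, and cup products in $Z_n$ are trivial.
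\end{enumerate}
\end{proposition}

By (3), the complex $Z_n$ has a single top cell in dimension $n$ and no cells in dimension $n-1$. So it has a fundamental class and a map of degree one to $S^n$.

\begin{proof}
We use induction on dimension. The loop spaces which occur in this proof have finite $p$-groups as homotopy groups, so they are $p$-complete.

We start with a remark. Suppose that $\sigma$ is injective on $\rH^*T$, and that $\psi:S\to\Omega T$ is zero on reduced cohomology. Let $T'$ be the cone on the adjoint of $\psi$. The natural map $\Sigma(\Omega T\cup_\psi CS)\to T'$ is injective on cohomology, by the five lemma. It factors through $\Sigma\Omega T'$, so $\sigma$ is injective on $\rH^*T'$.

\emph{The space $T_j$ for $j=1$ or $j\not\equiv0,1\pmod p$.} Let $T_j=Z_{2j-1}\wedge M^2(p)$. This is a suspension, since $Z_{2j-1}$ is one. Its cohomology has the submodule $I(2j+1)$ with quotient $I(2j)$, and $\beta$ joins their top classes. By Lemma~\ref{L:modules}(1), the map to $J(2j+1)$ which classifies the top class is an isomorphism. Property (2) holds because the identity of $M^4(p)$ has order $p$.

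For the rest of the proof let $k=pj$ with $j\geq1$. The case just treated includes $T_{k-1}$, and gives a cofiber sequence
\begin{equation}\label{E:moore}
T_{k-1}\to Z_{2k-1}\overset{p}{\to}Z_{2k-1}\to\Sigma T_{k-1}\to Z_{2k}.
\end{equation}

\emph{The space $T_k$.} Let $\tau$ be the top class of $T_j$ and let $a=\sigma\tau$. This is a nonzero primitive, and $a^p=\sigma\St^j\tau=0$. Since $\Sigma J(2k-1)\cong J(2k)$, Corollary~\ref{C:realize} gives a map $\psi:T_{k-1}\to\Omega T_j$ which is zero on reduced cohomology, and in whose cone $\tilde a^p\neq0$. Let $\varphi:\Sigma T_{k-1}\to T_j$ be its adjoint, and let $T_k$ be the cone on $\varphi$.

By the remark, $\sigma$ is injective on $\rH^*T_k$. This module contains $\Sigma J(2k)$ with quotient $J(2j+1)$, and $\St^j$ is nonzero on an extension of $\tau$. By Lemma~\ref{L:modules}(2), the map $\rH^*T_k\to J(2k+1)$ which classifies the top class is an isomorphism on the submodule and on the quotient. The cofiber sequence $T_j\to T_k\to\Sigma^2T_{k-1}$ shows that every group $[\Sigma^2T_k,W]$ is annihilated by $p^{1+\nu(j)}\cdot p$. This is (2).

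\emph{The space $T_{k+1}$.} Restriction gives a map $QH^*\Omega\Sigma T_j\to\rH^*T_j=J(2j+1)$. Pull back along it the extension
$$0\to\Sigma J(2k+1)\to J(2k+2)\to J(2j+1)\to0.$$
By Corollary~\ref{C:realize}, the resulting class is realized by a map $\psi':T_k\to\Omega\Sigma T_j$. Let $T_{k+1}$ be the cone on its adjoint. By the remark, $\sigma$ is injective. By the five lemma, the composite
$$\rH^*T_{k+1}\to\Sigma\rH^*(\Omega\Sigma T_j\cup_{\psi'} CT_k)\to\Sigma J(2k+2)\cong J(2k+3)$$
is an isomorphism. For maps out of $T_{k+1}$ we have $A^s=\Ext^s(\Sigma^{s-1}J(2k+4))$ for $s\geq1$, and this is zero by Lemma~\ref{L:vanish}. So $[T_{k+1},\Omega^2\Sigma^2T_{k+1}]$ embeds in the $\F_p$-vector space $A^0$. This is (2).

\emph{The spaces $Z_n$.} By Lemma~\ref{L:modules}(3), only $Z_{2k+2}$ needs attention. Let $z$ be the composite
$$Z_{2k-1}\to\Sigma T_{k-1}\overset{\varphi}{\to}T_j\to\Omega\Sigma T_j ,$$
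which is zero on reduced cohomology. The cohomology of the subcomplex $T_j\cup CZ_{2k-1}$ of $T_k$ is a quotient of that of $T_k$, so it has trivial products. Hence in the cone on $z$, no $p$th power is a nonzero multiple of the class of the top cell of $CZ_{2k-1}$. Lemma~\ref{L:null} below shows that $z$ is null.

By \eqref{E:moore}, the map $\Sigma\varphi$ then factors through some $f_j:\Sigma Z_{2k}\to\Sigma T_j$. Let $Z_{2k+2}$ be the cone on $f_j$. The map $\Sigma T_{k-1}\to Z_{2k}$ is injective on cohomology. So $f_j$ is zero on reduced cohomology, and the induced map $\Sigma T_k\to Z_{2k+2}$ is injective on cohomology. Thus $Z_{2k+2}$ has trivial products, and its cohomology embeds in $\Sigma J(2k+1)\subset J(2k+2)$. The image lies in $I(2k+2)$, since $H^{2k+1}Z_{2k+2}=0$. By Lemma~\ref{L:modules}(3) it has the same dimension as $I(2k+2)$.
\end{proof}

The next lemma uses only spaces built before $Z_{2k+2}$. Keep $k=pj$, and let $G=\Omega\Sigma T_j$. Then $H_*G=T(V)$, where $V=\rH_*T_j$ is primitive and $\beta$-acyclic. In particular $p$th powers vanish in $\rH^*G$. For $z:Z_{2k-1}\to G$, let $\bar h(z)\in PH_{2k-1}G$ be the image of the fundamental class. If $\bar h(z)=0$, then $z$ is zero on reduced cohomology. In that case let $t\in H^{2k}(G\cup_zCZ_{2k-1})$ be the class of the top cell of the cone, and define $\lambda(z)\in (QH^{2j}G)^*=PH_{2j}G$ by
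$$\tilde a^p=\langle a,\lambda(z)\rangle\, t .$$

\begin{lemma}\label{L:null}
If $\bar h(z)=0$ and $\lambda(z)=0$, then $z$ is null.
\end{lemma}

\begin{proof}
Let $\Pi$ be the finite abelian $p$-group $[Z_{2k-1},G]$. For maps out of $T_{k-1}$ we have $A^s=\Ext^s(\Sigma^{s-1}J(2k))=0$ for $s\geq2$. The classes in $A^0$ and $A^1$ of the restriction of $z$ to $T_{k-1}$ are $\bar h(z)$ and $\lambda(z)$. So $\lambda$ is additive, and by \eqref{E:moore} both invariants vanish exactly when $z\in p\Pi$. We will show that any $z\in\Pi$ can be moved into $p\Pi$ by subtracting elements killed by $p$. Then $p\Pi=p^2\Pi$, so $p\Pi=0$, and the lemma follows.

By Corollary~\ref{C:realize}, each $w\in PH_{2k}G$ is the image of the top class under a map $\Sigma T_{k-1}\to G$. Its restriction $z_w\in\Pi$ has $pz_w=0$ and $\bar h(z_w)=\pm\beta w$. For any $z$, the class $\bar h(z)$ is a primitive cycle of odd degree. By Proposition~\ref{P:cmn} it is the boundary of a primitive. So we may assume that $\bar h(z)=0$. Put $v=\lambda(z)$, and suppose that $v\neq0$.

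We claim that $\beta v=0$. Restriction from the cone on $z$ to $G$ is onto in cohomology, and is bijective in degree $2k-1$. Since $\rH^*G$ is $\beta$-acyclic, it follows that $t$ is not in the image of $\beta$. But for $b\in H^{2j-1}G$ we have $(\beta\tilde b)^p=\beta\bigl(\tilde b(\beta\tilde b)^{p-1}\bigr)$. So $\langle\beta b,v\rangle=0$, as claimed.

Write $v=\beta u$. Then $v^p=\beta(uv^{p-1})$ is primitive. Let $z'=z_{v^p}$, which has $\bar h(z')=0$. It remains to show that $v$ is a multiple of $\lambda(z')$. So take $a\in H^{2j}G$ with $\tilde a^p=0$ in the cone $C$ on $z'$. We must show that $\langle a,v\rangle=0$. We follow Browder's implication argument \cite{Br}.

In $K(\Z/p,2j)$, the second Bockstein of $\iota^p$ is $\iota^{p-1}\beta\iota$ \cite{Br}. So $\iota^p$ has a lift $\Theta$ to $\Z/p^2$ coefficients whose mod $p$ Bockstein is exactly $\iota^{p-1}\beta\iota$. Write $p\cdot$ for the map induced by the inclusion $\Z/p\to\Z/p^2$. Since $\tilde a^p=0$, we have $\Theta(\tilde a)=p\cdot\xi$ for some $\xi\in H^{2k}C$, and $\beta\xi=\tilde a^{p-1}\beta\tilde a$.

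Similarly $\sigma\Theta=p\cdot\theta$ with $\beta\theta=0$. As $F(2j-1)$ is $\beta$-acyclic, $\theta$ is the sum of a Bockstein and a decomposable class. So $\theta$ pulls back to zero under every map from $Z_{2k-1}$, and $\Theta$ pulls back to zero under every map from $Z_{2k}=\Sigma Z_{2k-1}$. By \eqref{E:moore} there is a map $Z_{2k}\to C$ which takes the mod $p$ fundamental class to $v^p$. Since $p\cdot$ is injective on $H^{2k}Z_{2k}$, we get
$$0=\langle\xi,v^p\rangle=\pm\langle a^{p-1}\beta a,\;uv^{p-1}\rangle=\pm(p-1)!\,\langle a,v\rangle^p .$$
The last equality holds because $v$ is primitive and $H_1G=0$. Thus $\langle a,v\rangle=0$.
\end{proof}

\begin{corollary}\label{C:degree}
If $n\not\equiv1,2\pmod{2p}$, there is a map $S^n\to Z_n$ of degree $p^e$, where $e=\nu(\lfloor(n-1)/2\rfloor!)$.
\end{corollary}

\begin{proof}
Let $k=pj$. The space $Z_{2k+3}$ is the cone on $\Sigma f_j:\Sigma^2Z_{2k}\to\Sigma^2T_j$. This map is a suspension, so it is annihilated by the order of the identity of its target, hence by $p^{\nu(k)}$. A nullhomotopy gives a map $\Sigma^3Z_{2k}\to Z_{2k+3}$ of degree $\pm p^{\nu(k)}$. Compose suspensions of these maps, for all multiples $k$ of $p$ with $2k+3\leq n$. As $n\not\equiv1,2$, these are all the multiples of $p$ up to $\lfloor(n-1)/2\rfloor$.
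\end{proof}

\subsection{Representing integral classes}\label{S:rep}

\begin{theorem}\label{T:rep}
Let $m\not\equiv0,\pm1\pmod{2p}$. Let $Y$ be a finite connected complex and $y\in H_m(Y;\Z)$. There is a map $Z_{m+1}=\Sigma Z_m\to(\Sigma Y)^\wedge_p$ which takes the fundamental class to a class congruent to $\Sigma y$ modulo $p$.
\end{theorem}

We use \eqref{E:obs} with $Z=Z_m$ and $G=\Omega\Sigma Y$, and compare the obstructions with higher Bocksteins. Let $(E^r,\beta^r)$ be the homology Bockstein spectral sequence of $G$, with $E^1=H_*G$. By the Bott--Samelson theorem, $E^r$ is the tensor algebra on the reduced $r$th page for $Y$. So Lemma~\ref{L:prim} applies on every page.

We say that $b\in D_t$ has \emph{leading term} $x\in A^s$, where $s\leq t$, if $b$ and $x$ have the same image in $D_s$.

\begin{lemma}\label{L:bock}
There are homomorphisms $\rho:A^s\to E^2_m$ and $\rho:O^s\to E^2_{m-1}$. Their composites with the maps of Lemma~\ref{L:towers} are induced by the inclusion $PH_*G\subset H_*G$. Suppose that $r\geq2$ and that $b\in D_{s+r-2}$ has leading term $x\in A^s$. Then $\rho(x)$ and $\rho(o(b))$ survive to $E^r$, and there
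$$\rho(o(b))=c\,\beta^r\rho(x),$$
where $c\in\F_p^\times$ depends only on $m$, $r$ and $s$.
\end{lemma}

\begin{proof}
The reduced integral chains of $G$ are equivalent to the sum of their homology groups. Projection onto the summands in degrees $m-2$, $m-1$ and $m$ gives a map from $G$ to a finite product $K$ of Eilenberg--MacLane spaces of cyclic groups. The algebra $H^*K$ is free, so it has $L_1Q=0$. The $\beta$-homology of $QH^*K$ has one class for each factor $K(\Z,l)$, in degree $l$. It has two for each factor $K(\Z/p^r,l)$ with $r\geq2$, in degrees $l$ and $l+1$. Thus Lemma~\ref{L:towers} identifies the groups $O^s$ for $K$ with $E^2_{m-1}$, and the groups $A^s$ for $K$ with $E^2_m$ when $s\geq1$. The group $A^0$ for $K$ is the group of $\beta$-cycles in $H_mG$. We define $\rho$ by the map $G\to K$.

By naturality it suffices to prove the formula for maps into $K$. We may also replace $Z_m$ by $S^m$, for the following reason. The module $QH^*K$ is a sum of modules $F(l)$ and $F(l)/(\beta\iota)$ with $l\geq m-2$. The latter has the free resolution $F(l)\leftarrow F(l+1)\leftarrow\cdots$, with maps $\iota\mapsto\beta\iota$. So $A^s$ and $O^s$ depend only on $\rH^*Z$ in degrees at least $m-3$. By Lemma~\ref{L:modules}(4), the map $Z_m\to S^m$ induces isomorphisms on these groups. By induction using \eqref{E:obs}, every $b$ then comes from an element for $S^m$ with the same leading term.

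For $Z=S^m$, the class $o(b)$ represents $\pm d_rx$ in the homotopy spectral sequence of $R^\bullet K$ \cite{BK}. This is a product over the factors of $K$. In positive filtration, $K(\Z/p,l)$ contributes nothing and $K(\Z,l)$ contributes a tower of permanent cycles. For $r\geq 2$, the space $K(\Z/p^r,l)$ contributes towers in stems $l+1$ and $l$, and $d_r$ is nonzero on the first in every filtration $s\geq0$. This is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rep}]
We prove the following two statements, for all $s\geq0$, by induction on $r\geq2$.
\begin{itemize}
\item[$(a_r)$] Every primitive of $E^r_m$ is represented by $\rho(x)$, where $x\in A^s$ is the leading term of an element of $D_{s+r-2}$.
\item[$(b_r)$] If $x'\in O^{s+r}$ and $\rho(x')$ represents zero in $E^r_{m-1}$, then $x'=o(b)$ for some $b\in D_{s+r-2}$ which is trivial in $D_s$.
\end{itemize}
For $r=2$ we use Lemma~\ref{L:towers}. Then $(a_2)$ follows from Lemma~\ref{L:prim}(3). Lemma~\ref{L:prim}(2) shows that $\rho$ is injective on $O^{s+2}$, which gives $(b_2)$. Lemma~\ref{L:towers} also shows that $\rho(O^s)$ consists of primitives.

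Assume $(a_r)$ and $(b_r)$. To prove $(b_{r+1})$, let $x'\in O^{s+r+1}$ be such that $\rho(x')$ represents zero in $E^{r+1}$. Then $\rho(x')$ represents a primitive boundary in $E^r$, which is the boundary of a primitive by Lemma~\ref{L:prim}(2). Apply $(a_r)$ with $s+1$ in place of $s$, and then Lemma~\ref{L:bock}. We get $b_1\in D_{s+r-1}$, trivial in $D_s$, such that $\rho(x'-o(b_1))$ represents zero in $E^r$. By $(b_r)$ we have $x'-o(b_1)=o(b_2)$ with $b_2$ trivial in $D_{s+1}$. Take $b=b_1b_2$.

To prove $(a_{r+1})$, take a primitive of $E^{r+1}_m$. By Lemma~\ref{L:prim}(3) it is represented by a primitive cycle in $E^r_m$. By $(a_r)$ this cycle comes from the leading term $x$ of some $b\in D_{s+r-2}$. By Lemma~\ref{L:bock}, the class $\rho(o(b))$ represents zero in $E^r$. So $(b_r)$ gives $b'$, trivial in $D_s$, with $o(b')=o(b)$. Then $b(b')^{-1}$ has leading term $x$ and lifts to $D_{s+r-1}$. This completes the induction.

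Now replace $Y$ by its $m$-skeleton. Then in degree $m$, every page of the Bockstein spectral sequence of $Y$ is a subgroup of $H_mY$, and contains the reduction $\bar y$ of $y$. By Lemma~\ref{L:prim}(1), the class $\bar y$ is the length one part of a primitive of $E^r_m$. By $(a_r)$ with $s=0$, each $D_{r-2}$ contains an element whose image in $D_0\subset PH_mG$ has length one part $\bar y$. These elements form an inverse system of nonempty finite sets. A point of the limit is a map $Z_m\to G^\wedge_p$, and its adjoint is the map we want.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Example~\ref{E:bott} and Propositions~\ref{P:equiv} and~\ref{P:rough}, it remains to prove the upper bound at a prime $p$ which is not exceptional. Then $m=n-1$ satisfies the hypothesis of Theorem~\ref{T:rep}. Let $e=\nu(\lfloor(n-1)/2\rfloor!)$. Let $Y_0$ be a finite connected complex, and let $\alpha_0\in\pi_{m-1}Y_0$ have $h(\alpha_0)=0$. By Lemma~\ref{L:finite} and Proposition~\ref{P:equiv}, it is enough to show that $p^e\Sigma\alpha_0=0$ in $\pi_m(\Sigma Y_0)\otimes\Z_p$.

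Let $Y=Y_0\cup_{\alpha_0}e^m$. Since $h(\alpha_0)=0$, there is a class $y\in H_m(Y;\Z)$ of degree one on the new cell. Corollary~\ref{C:degree} and Theorem~\ref{T:rep} give a composite
$$S^n\longrightarrow Z_n\longrightarrow(\Sigma Y)^\wedge_p .$$
It is an element of $\pi_n(\Sigma Y)\otimes\Z_p$ whose image in $\pi_n(\Sigma Y,\Sigma Y_0)\otimes\Z_p=\Z_p$ is $p^e$ times a unit. The boundary of the generator of this relative group is $\pm\Sigma\alpha_0$. So $p^e\Sigma\alpha_0=0$, by exactness.
\end{proof}

\section{Applications and open questions}

\subsection{The integral lattice in Harrison homology}

Let $X$ be simply connected of finite type. Let $\Lambda_n(X)$ be the image of the integral group $H^{n-1}_B(X)$ in the rational Harrison homology $H^{n-1}_\E(X)$. Theorems 2.7 and 2.10 of \cite{SW} say that $\eta$ factors through an isomorphism $\eta^\E:H^{n-1}_\E(X)\to\Hom(\pi_nX,\Q)$. Theorem~\ref{T:main} compares the lattices on the two sides.

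\begin{corollary}
For $n\geq4$ we have
$$N(n)\cdot\Hom(\pi_nX,\Z)\ \subset\ \eta^\E\bigl(\Lambda_n(X)\bigr)\ \subset\ \Hom(\pi_nX,\Z),$$
and no smaller factor works for all $X$. Moreover $\log N(n)\sim\frac12n\log n$.
\end{corollary}

\begin{proof}
Only the last claim is new. There are $o(\log n)$ primes dividing $n(n-1)(n-2)$, and each contributes at most $2^{n-3}$ to $N(n)$. Now apply Stirling's formula.
\end{proof}

At a prime which is not exceptional, $\lfloor(n-1)/2\rfloor!$ and $(\lfloor n/2\rfloor-1)!$ have the same valuation. So by Example~\ref{E:bott}, the worst case at all such primes is attained by $BU$ when $n$ is even and by $SU$ when $n$ is odd.

\subsection{Torsion}

The Hopf invariants of \cite{SW} can be formed with coefficients in any $\Z/d$. For $X$ simply connected of finite type, they all vanish on $\alpha\in\pi_nX$ exactly when the Hurewicz image of $\alpha$ in $H_{n-1}(\Omega X;\Z)$ is zero. Proposition~\ref{P:equiv} and Lemma~\ref{L:finite} then give the following.

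\begin{corollary}
If all Hopf invariants with finite coefficients vanish on $\alpha\in\pi_nX$, then $N(n+2)\,\alpha=0$. No smaller integer has this property for all $X$.
\end{corollary}

\subsection{Spherical classes in suspensions}

Let $Y$ be connected and let $p$ be a prime which is not exceptional for $n$. Then the cokernel of $\pi_n(\Sigma Y)\to H_n(\Sigma Y;\Z)$, localized at $p$, is annihilated by $\lfloor(n-1)/2\rfloor!$. To see this, we may take $Y$ to be finite. By Nakayama's lemma, the classes given by Theorem~\ref{T:rep} generate $H_n(\Sigma Y;\Z_p)$. Now apply Corollary~\ref{C:degree}.

\subsection{The exceptional primes}

We have not determined $N(n)$ at the exceptional primes, and we do not expect the bound of Proposition~\ref{P:rough} to be sharp in general. Our argument stops there because Lemma~\ref{L:prim} fails. The obstructions are $p$th powers and the classes of Proposition~\ref{P:cmn}.

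We conjecture that the odd part of $N(n)$ always divides $\lfloor n/2\rfloor!$. This is consistent with Example~\ref{E:lens}. With Example~\ref{E:bott}, it would show that $N(2k+1)$ is $k!$ times a power of two. At the prime two the identity of a Moore space has order four, so the construction of $Z_n$ would also have to change.

\section{Comparison with other approaches}

The cokernel question is posed in \cite[\S1.3]{SW} and again in \cite[Problem 11]{Si}. For spheres it is the Hopf invariant one problem. Musin \cite{Mu} has recently answered it for wedges of two-spheres. We do not compute the cokernel for a given space. We find its largest possible exponent, whose finiteness does not follow from the rational theorem applied to one space at a time.

Bounds for Hurewicz kernels are closely tied to bounds for the orders of Postnikov invariants. Arlettaz and Pointet-Tischler \cite{AP} give universal bounds for the latter for $(r-1)$-connected H-spaces in degrees up to $2r$, and in a wider range for iterated loop spaces. For a connected infinite loop space and an odd prime, Mathew \cite[Theorem 6.3]{Ma} bounds the $p$-adic exponent of the Hurewicz kernel in degree $n-2$ by $\lceil n/(2p-2)\rceil+1$. He uses vanishing lines in the Adams spectral sequence. At primes which are not exceptional, our exponent $\sum_{t\geq1}\lfloor(n-1)/2p^t\rfloor$ is smaller, is attained, and needs no delooping. At exceptional primes his bound for infinite loop spaces is much better than Proposition~\ref{P:rough} in large degrees. The number $\lfloor(n-1)/2\rfloor!$ also occurs in work of Rozhdestvenskii \cite{Ro}, as a lower bound in the problem of realizing cycles by stably complex manifolds.

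The idea of a small complex which carries every homology class goes back to Brown and Gitler \cite{BG}. Integral versions of their spectra are due to Shimamoto \cite{Sh} and to Goerss, Jones and Mahowald \cite{GJM}. The closest precedent for Theorem~\ref{T:rep} is the work of Goerss, Lannes and Morel \cite{GLM}, who represent the mod $p$ homology of suspensions by maps of spaces, using noncommutative Witt vectors. Our use of injective unstable modules in the Bousfield--Kan obstruction theory follows Miller \cite{Mi}. For integral classes the modules are no longer injective and the obstruction groups no longer vanish. The additional steps taken here are the realization of the modules $I(n)$ by spaces, and the removal of the obstructions one Bockstein page at a time.

\end{document}
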